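# The critical curve of irreversible phase transitions under a slow oscillatory input

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary between the active regime and the absorbing state of periodically driven directed percolation is studied by rigorous methods. In two or more space dimensions, if the critical period diverges as a power $\Delta^{-\alpha}$ of the excess amplitude, then a harmonic input gives $\alpha=\nu_\parallel+1/2$, provided the static exponent $\nu_\parallel$ exists. If the undriven model obeys its usual power laws, the critical period is of order $\Delta^{-\nu_\parallel-1/2}\ln(1/\Delta)$. In two dimensions $\alpha\simeq1.79$, in contrast to the value $4.55$ fitted for a driven forest-fire model.

---

Many systems far from equilibrium undergo irreversible phase transitions (IPT's) into an absorbing state. Examples are contact processes, forest fires and catalytic reactions. Their second order IPT's generically belong to the universality class of directed percolation (DP) [1].

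Much less is known when the control parameter oscillates. López, Saracco and Albano [2] simulated a forest-fire model with immune trees (FFMIT) under a harmonic input. They found DP exponents along a critical curve of period versus amplitude, and described that curve by a hyperbolic law with an unexplained exponent $\alpha\simeq4.55$. Later work has treated periodically driven catalysis [3], long-range contact processes with seasons [4], and random or aperiodic inputs [5–7]. The competition between exponential decay and ballistic regrowth, which is important below, is familiar from temporal disorder [5]. To our knowledge, the shape of the critical curve has not been derived.

The aim of this work is to derive it for DP itself. We prove extinction and survival criteria that express the critical period through the correlation time of the undriven model.

The model is site DP on $\mathbb Z^d$. Each space-time site carries an independent uniform variable $U(x,t)\in[0,1]$ and is *open* if $U(x,t)\le p(t)$. The site $x$ is active at time $t$ if $(x,t)$ is open and $x$ or a nearest neighbour was active at time $t-1$. With $p=1-g$, where $g$ is the immunity, this is the ignition rule of the FFMIT without a recovery stage. Raising $p$ can only add active sites.

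A *path* advances one time layer per step, with spatial step $0$ or $\pm e_i$. It is open if all its sites are open. A site *reaches* another, forward or backward in time, if a path joining them is open except possibly at its starting site. "At level $p$" means that openness is decided by $U\le p$. Distances are in the maximum norm, and $B(r)=[-r,r]^d$.

For constant $p$, let $S_t$ be the active set grown from the origin, and $\bar S_t$ the one grown from the full lattice. Let $\tau_S$ be the extinction time starting from a set $S$. The survival probability is $P_p(t)=\Pr(\tau_{\{0\}}>t)$, with limit $\theta(p)$, and $p_c$ is the critical point. Since $P_p(s+t)\ge P_p(s)P_p(t)$, the correlation time $\xi=\xi(\Delta)$ exists and satisfies

$$
\frac1\xi=-\lim_{t\to\infty}\frac{\ln P_{p_c-\Delta}(t)}{t},\qquad P_{p_c-\Delta}(t)\le e^{-t/\xi}. \tag{1}
$$

We use two known facts about this static model. First, the transition is sharp [8,9]:

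$$
\xi(\Delta)<\infty,\qquad \theta(p_c+\varepsilon)\ge c\,\varepsilon\qquad(\Delta,\varepsilon>0). \tag{2}
$$

Second, for each $p>p_c$ there is a speed $v(p)\in(0,1]$ with the following properties [10,11]. The probability of $s<\tau_{\{0\}}<\infty$ is exponentially small in $s$. The probability that $\tau_{\{0\}}=\infty$ and $x\in\bar S_t\setminus S_t$ is exponentially small in $t$, uniformly for $x\in B(v(p)t)$. Summing over $x$ gives

$$
\Pr\big(S_s\ne\emptyset,\ S_t\ne\bar S_t\text{ somewhere in }B(v(p)t)\big)\le C_pe^{-c_ps},\qquad 1\le s\le t. \tag{3}
$$

Also, for $p\le p'$, a chosen path of $t$ sites open at level $p'$ stays open at level $p$ with probability $(p/p')^t$. Thus $P_p(t)\ge(p/p')^tP_{p'}(t)$, which for small $\Delta$ implies

$$
\xi(\Delta)\ge c/\Delta,\qquad P_{p_c+\varepsilon}(t)\le e^{\varepsilon t/p_c}P_{p_c}(t). \tag{4}
$$

The harmonic input of Ref. [2], with the time origin at the maximum of the immunity, is $p(t)=p_0-A\cos^2(\pi t/T)$ with $p_0>p_c$. Its excess amplitude is $\Delta=A-(p_0-p_c)$. More generally, we allow any input of integer period $T$ such that

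$$
a_1(|t|/T)^\kappa\le p(t)-(p_c-\Delta)\le a_2(|t|/T)^\kappa,\qquad |t|\le T/2, \tag{5}
$$

with fixed $a_1,a_2,\kappa>0$. Harmonic waves have $\kappa=2$ and triangular waves have $\kappa=1$. The system is *active* if a single seed survives forever with positive probability, and *absorbing* otherwise. The critical period $T_c(\Delta)$ is the largest active period.

Our main result is the following. There are positive constants $c_0,C_0,\Delta_0,T_0$ and a set of *regular* periods, all independent of $\Delta$, such that for $0<\Delta<\Delta_0$:

(i) The system is absorbing whenever
$$
T\ge C_0\,\xi(\Delta/2)\,\Delta^{-1/\kappa}\ln\xi(\Delta/2). \tag{6}
$$

(ii) The system is active whenever $T$ is regular and
$$
T_0\le T\le c_0\,\xi(\Delta)\,\Delta^{-1/\kappa}\ln(1/\Delta). \tag{7}
$$

(iii) For every $d\ge2$ there are infinitely many regular periods. All large periods are regular if $d>2\kappa$. They are also all regular if $P_{p_c}(t)\asymp t^{-\delta}$ for some $\delta>0$, with $\delta<1/2$ required when $d=1$.

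Here $\asymp$ means equality up to constant factors. Below, $c$ and $C$ are positive constants that do not depend on $\Delta$, $T$, $c_0$ or the auxiliary parameter $u$.

We begin with (i). Put $\xi'=\xi(\Delta/2)$ and $w=\lfloor T(\Delta/2a_2)^{1/\kappa}\rfloor$. On the $2w+1\le T$ layers $|t|\le w$ we have $p(t)\le p_c-\Delta/2$. A site active at time $-w-1$ has at most $(2T+1)^d$ descendants one period later. By Eq. (1), their mean number is at most

$$
(2T+1)^d\,e^{-T/X},\qquad X=\xi'(2a_2/\Delta)^{1/\kappa}.
$$

The descendants of a set are the union of those of its members, so each period multiplies the mean population by at most this factor. The factor is less than one for $T\ge CX\ln X$, and Eq. (4) gives $\ln X\le C\ln\xi'$. This proves (i).

Survival is harder to prove, because a cluster that outlives the subcritical interval must still cross a long, nearly critical stretch on each side of it. Our tool is a comparison between an arbitrary finite set $S$ and a single seed. For constant $p$ and $1\le s\le n$,

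$$
\Pr(\tau_S>n)\ \ge\ \frac{s\,P_p(n)}{\sum_{k<s}P_p(k)}\ \Pr(\tau_S>s). \tag{8}
$$

The proof combines the classical restart procedure [12] with a renewal estimate in the spirit of Ref. [8]. Choose an active site by a fixed rule and follow its own descendants until they die out. If other sites are then active and the time is less than $s$, choose one of them and repeat. Let $J\le s$ be the number of attempts and $\lambda_j$ their durations. Given that attempt $j$ is launched, $\lambda_j$ has the law of $\tau_{\{0\}}$, since it uses only later layers. The attempts cover the time interval $[0,\min(\tau_S,s))$, so

$$
s\Pr(\tau_S>s)\le \mathbb E\sum_{j\le J}\min(\lambda_j,s)=\mathbb E[J]\sum_{k<s}P_p(k).
$$

An attempt with $\lambda_j>n$ is necessarily the last one, and it implies $\tau_S>n$. Hence $\Pr(\tau_S>n)\ge\mathbb E[J]P_p(n)$, and Eq. (8) follows.

We can now define regular periods. Put $\omega=\kappa/(\kappa+1)$. If $d>2\kappa$, we set $b=\kappa$ and declare every period regular. If $d\le2\kappa$, we fix constants $K$ and $0<b<\min(1,d/2)$. We then call $T$ regular if, for some $\varepsilon\in[0,T^{-\omega}]$,

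$$
P_{p_c+\varepsilon}(k)\le K\Big(\frac{T}{k+1}\Big)^bP_{p_c+\varepsilon}(T),\qquad 0\le k<T. \tag{9}
$$

In both cases $2b<d$. Inserting Eq. (9) into Eq. (8), and using $b<1$, gives at level $p_c+\varepsilon$

$$
\Pr(\tau_S>T)\ge c\,(s/T)^b\Pr(\tau_S>s),\qquad 1\le s\le T. \tag{10}
$$

To prove (iii), only the case $d\le2\kappa$ needs attention. Let $d\ge2$ and take $b\in(\omega,1)$. For small $\varepsilon>0$, let $T$ maximize $(k+1)^bP_{p_c+\varepsilon}(k)$ over $0\le k\le M=\lfloor\varepsilon^{-1/\omega}\rfloor$. Then $\varepsilon\le T^{-\omega}$, and Eq. (9) holds with $K=2$. Moreover, by Eq. (2),

$$
(T+1)^b\ge(M+1)^b\,\theta(p_c+\varepsilon)\ge c\,\varepsilon^{1-b/\omega},
$$

which diverges as $\varepsilon\to0$. So there are infinitely many regular periods.

Suppose next that $P_{p_c}(t)\asymp t^{-\delta}$. If $\delta<\min(1,d/2)$, Eq. (9) holds for all $T$ with $\varepsilon=0$ and $b=\delta$. If $\delta\ge1$ and $d\ge2$, take $\varepsilon=T^{-\omega}$ and $b\in(\omega,1)$. Equation (4) and monotonicity in $k$ give $P_{p_c+\varepsilon}(k)\le C\max(\varepsilon,1/(k+1))$, while $P_{p_c+\varepsilon}(T)\ge c\varepsilon$. Their ratio is at most $C\max(1,T^\omega/(k+1))\le C(T/(k+1))^b$. This proves (iii).

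We turn to (ii), and assume that $T$ is regular and obeys Eq. (7). Define

$$
p_1=p_c+\tfrac12a_14^{-\kappa},\qquad a=v(p_1)/25.
$$

For a small constant $u\in(0,a/2]$, to be chosen later, put

$$
p_2=p_c+\tfrac12a_1u^\kappa,\qquad h=\lceil uT\rceil,\qquad m=2h,
$$
$$
\mu=\max(\Delta,T^{-\omega}),\qquad \ell=\lceil T(2\mu/a_1)^{1/\kappa}\rceil.
$$

Once $u$ is fixed, $\mu$ can be made arbitrarily small through the choice of $\Delta_0$ and $T_0$. We may therefore assume $2\ell\le m\le3uT$ and $\mu\le a_1u^\kappa/2$. Since $T\mu^{1/\kappa}\ge T^\omega\ge1$, we have

$$
\ell/T\le C\mu^{1/\kappa},\qquad \ell/\xi\le C+Cc_0\ln(1/\mu). \tag{11}
$$

The second bound is Eq. (7) when $\mu=\Delta$. Otherwise $T\mu^{1/\kappa}=1/\mu<1/\Delta$, and it follows from Eq. (4).

Near its minimum we replace the input by a smaller one,

$$
\tilde p(t)=\begin{cases}p_c-\Delta, & |t|\le\ell,\\ p_c+\varepsilon, & |t|>\ell,\ d\le2\kappa,\\ p_c+\frac12a_1\min(u,|t|/T)^\kappa, & |t|>\ell,\ d>2\kappa,\end{cases} \tag{12}
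$$

with $\varepsilon$ taken from Eq. (9). For $\ell<|t|\le T/2$, Eq. (5) gives $p(t)-p_c\ge\frac12a_1(|t|/T)^\kappa\ge\mu$. Hence $\tilde p\le p$ on $|t|\le T/2$. Also $p_c-\Delta\le\tilde p\le p_2$ everywhere.

Divide $\mathbb Z^d$ into cubic cells of side $\ell$. Let $Q(t',t)$ be the probability that a $\tilde p$-open path runs from layer $-t'$ to layer $t$ and meets layer $0$ in a given cell $D$. Write $Q(t)=Q(t,t)$. We need two estimates on this quantity.

The first estimate is

$$
Q(2\ell)\ge11^{-d}e^{-5\ell/\xi}. \tag{13}
$$

To see it, consider the static model at $p_c-\Delta$ and cut time into slabs of $L=4\ell+1\le5\ell$ layers. A path from the origin through $k$ slabs meets the middle layer of each slab in some cell. Given one such cell, there are at most $11^d$ choices for the next. The slabs are independent, and each is crossed through a prescribed cell with probability at most $Q(2\ell)$. So $P_{p_c-\Delta}(kL)\le[11^dQ(2\ell)]^k$. Taking $k$-th roots and using Eq. (1) gives Eq. (13).

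The second estimate is

$$
Q(m)\ge c\,(t/T)^{2b}Q(t),\qquad 2\ell\le t\le m. \tag{14}
$$

By time reversal $Q(t',t)=Q(t,t')$. It therefore suffices to show that $Q(t',m)\ge c(t/T)^bQ(t',t)$ for every $t'$, and to apply this twice.

For $d\le2\kappa$, condition on the layers up to $\ell$. Let $S$ be the set of endpoints in layer $\ell$ of open paths coming from layer $-t'$ through $D$. The event defining $Q(t',t)$ is then $\tau_S>t-\ell$ at level $p_c+\varepsilon$. Since $t-\ell\ge t/2$ and $m-\ell\le T$, Eq. (10) gives the claim.

For $d>2\kappa$, condition on the layers up to $t$ and continue from one endpoint. As $\tilde p$ does not decrease after time $t$, this succeeds with probability at least $\theta(\tilde p(t))$. By Eq. (2) and $t\le3uT$, this is at least $c(t/T)^\kappa$. Equation (14) is proved.

Call $x$ a *gate* at time $0$ if a $\tilde p$-open path runs from layer $-m$ to layer $m$ through $(x,0)$. Gates at time $nT$ are defined by translation. Let $\Lambda=[0,R)^d$, where $R\in[aT/2,aT]$ is a multiple of $\ell$. It contains $N\ge c(T/\ell)^d$ cells. We now show that $\Lambda$ is very likely to contain a gate. Its cells are not independent at depth $m$, so we examine them one at a time.

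For a cell $D$, crossing from layer $-t$ to layer $t$ is decided inside the double cone

$$
\{(y,s):\ |s|\le t,\ \operatorname{dist}(y,D)\le|s|\}.
$$

A trial reveals these cones for $t=0,1,\dots,m$ and stops at the first depth $\sigma$ with no crossing. It succeeds, with probability $Q(m)$, if there is no such depth. After a failure we discard all cells within distance $2\sigma$ of $D$. Their number $Z$ is at most $(3+4\sigma/\ell)^d$, and we set $Z=0$ for a success. We then try the first remaining cell of $\Lambda$, and continue until a trial succeeds or no cell remains.

If $\operatorname{dist}(D,D')>2\sigma$, no cone of $D'$, however deep, meets the revealed cone of $D$. Each trial thus uses only unrevealed variables, and has the same law as the first whatever happened before.

Let $J$ be the number of trials. At most one succeeds, so $\mathbb E[J]\,Q(m)\le1$. If $\Lambda$ has no gate, all $N$ cells are discarded, so Wald's identity gives $N\Pr(\text{no gate})\le\mathbb E[J]\,\mathbb E[Z]$. Splitting the values of $\sigma$ into dyadic ranges and using Eq. (14),

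$$
\mathbb E[Z]\le11^d+\sum_{k\ge1,\ 2^k\ell<m}(3+2^{k+3})^d\,Q(2^k\ell)\le C+C\,Q(m)\,(T/\ell)^d\,u^{d-2b}.
$$

The last term dominates the geometric sum because $2b<d$. Now use Eq. (14) at $t=2\ell$, followed by Eqs. (13) and (11):

$$
\begin{aligned}
\Pr(\text{no gate in }\Lambda)\le\frac{\mathbb E[Z]}{NQ(m)}&\le C(\ell/T)^{d-2b}e^{5\ell/\xi}+Cu^{d-2b}\\
&\le C\mu^{(d-2b)/\kappa-Cc_0}+Cu^{d-2b}.
\end{aligned}\tag{15}
$$

We fix $c_0$ so small that the exponent of $\mu$ is positive.

Next we connect successive minima. We claim that for fixed $u$, with probability tending to one as $T\to\infty$, every gate in $B(2aT)$ at time $0$ is joined by an open path to every gate in $B(2aT)$ at time $T$. Put $t_1=\lceil T/4\rceil$ and $t_2=\lfloor T/2\rfloor$. By Eq. (5), $p(t)\ge p_2$ on $[h,T-h]$ and $p(t)\ge p_1$ on $[t_1,T-t_1]$. For large $T$, the intervals between $h$, $t_1$, $t_2$ and $T-t_1$ all have length at least $T/5$. Each of the following statements holds with probability tending to one. They involve only the levels $p_1$ and $p_2$, so the convergence is uniform in $\Delta$.

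(a) Put $r=\min(a,v(p_2)/5)\,T$. Consider any $(y,h)$, with $y\in B(3aT)$, that reaches layer $2h$ at level $p_2$. At that level it also reaches every $(y_1,t_1)$ with $|y_1-y|\le r$ that is reached from layer $h$. This follows from Eq. (3), summed over the $O(T^d)$ values of $y$.

(b) Every $y\in B(3aT)$ is within distance $r$ of some $y_1$ such that $(y_1,t_1)$ is open at level $p_2$, reaches arbitrarily far backward at level $p_2$, and reaches arbitrarily far forward at level $p_1$. Indeed, such sites form an ergodic field of density $p_2\theta(p_2)\theta(p_1)>0$. A bounded number of cubes of side $\lfloor r/2\rfloor$ cover $B(3aT)$, and each contains such a site with probability tending to one.

(c) Consider any $(y_1,t_1)$, with $y_1\in B(4aT)$, that reaches layer $t_2$ at level $p_1$. At that level it also reaches every $(z,t_2)$ with $z\in B(aT)$ that is reached from layer $t_1$. This is again Eq. (3), since $|z-y_1|\le5aT=v(p_1)T/5$.

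(d) For some $z\in B(aT)$, the site $(z,t_2)$ is open at level $p_1$ and reaches arbitrarily far in both time directions at that level. This follows from ergodicity, as in (b).

The path defining a gate at time $0$ passes through a site $(y,h)$ as in (a), because $\tilde p\le p_2$. Statements (a)–(c) then join the gate to the site $(z,t_2)$ of (d). Their time-reversed versions join any gate at time $T$ to the same site. The claim follows.

To finish, call $(j,n)$ *good* if the box $\Lambda+jRe_1$ contains a gate at time $nT$, and each such gate is joined to all gates at time $(n+1)T$ in boxes $j$ and $j+1$. This event depends only on the layers from $nT-m$ to $(n+1)T+m$, within distance $2T$ of the box. The range of dependence in $(j,n)$ is therefore bounded in terms of $a$ alone. By the standard comparison with oriented percolation [12,13], there is a $\zeta>0$, depending only on this range, such that an infinite oriented path of good sites exists with positive probability whenever each site is good with probability at least $1-\zeta$.

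Choose $u$ so that the last term of Eq. (15) is below $\zeta/3$. Then choose $\Delta_0$ and $T_0$ so that the first term, and the failure probability of the claim, are each below $\zeta/3$. Picking one gate in each box of an infinite good path produces an infinite open path of the driven model. By translation invariance a single seed survives with positive probability. This proves (ii).

The shape of the critical curve now follows. Let $d\ge2$, and assume only that the static exponent exists, that is, $\xi(\Delta)=\Delta^{-\nu_\parallel+o(1)}$. Then

$$
\limsup_{\Delta\to0}\frac{\ln T_c(\Delta)}{\ln(1/\Delta)}=\nu_\parallel+\frac1\kappa. \tag{16}
$$

The upper bound is (i). For the lower bound, fix $0<\alpha'<\nu_\parallel+1/\kappa$ and take $\Delta=T^{-1/\alpha'}$ along the regular periods. Equation (7) eventually holds, so $T_c(\Delta)\ge\Delta^{-\alpha'}$. Thus a hyperbolic law $T_c=\Delta^{-\alpha+o(1)}$ can only have $\alpha=\nu_\parallel+1/\kappa$.

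If all large periods are regular, the limit in Eq. (16) exists. If in addition $\xi\asymp\Delta^{-\nu_\parallel}$, the thresholds (6) and (7) differ only by a constant factor, and

$$
T_c(\Delta)\asymp\Delta^{-(\nu_\parallel+1/\kappa)}\,\ln(1/\Delta). \tag{17}
$$

In particular, Eq. (17) holds for all $d\ge2$ under the two standard static laws $\xi\asymp\Delta^{-\nu_\parallel}$ and $P_{p_c}(t)\asymp t^{-\delta}$. For harmonic driving in $d\ge5$ the second law is not needed. No scaling hypothesis on the driven system is used.

For $d=2$, the numerical value $\nu_\parallel\simeq1.29$ [14] gives $\alpha\simeq1.79$ for a harmonic input and $\alpha\simeq2.29$ for a triangular one. The FFMIT is not monotone, so our proof does not apply to it directly. However, if its critical curve is governed by DP, as its measured exponents suggest, then the value $4.55$ cannot be asymptotic. The run displayed in Ref. [2] has $\Delta\simeq0.07$, against a distance of about $0.10$ from the unperturbed point to the critical point, so it is not in the regime of small $\Delta$.

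In summary, the critical curve of slowly driven DP is fixed by the static correlation time and by the order of the minimum of the input. Statements (i)–(iii) are rigorous as stated, and they yield the scaling relation $\alpha=\nu_\parallel+1/\kappa$. Under the usual static power laws they also show that the curve is not a pure power, but carries exactly one logarithmic factor.

For harmonic driving in $2\le d\le4$, it remains open to prove (ii) for all large periods without any static hypothesis. The critical exponents at fixed period and the first order IPT's of Ref. [2] are not addressed here. We hope that Eq. (17) will be tested by simulations of the FFMIT at longer periods.

---

[1] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[2] A. C. López, G. P. Saracco and E. V. Albano, Europhys. Lett. **52**, 8 (2000); arXiv:cond-mat/9912485.

[3] E. Machado, G. M. Buendía, P. A. Rikvold and R. M. Ziff, Phys. Rev. E **71**, 016120 (2005).

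[4] B. Chan, R. Durrett and N. Lanchier, Ann. Appl. Probab. **19**, 1921 (2009).

[5] H. Barghathi, T. Vojta and J. A. Hoyos, Phys. Rev. E **94**, 022111 (2016).

[6] A. Y. O. Fernandes, J. A. Hoyos and A. P. Vieira, arXiv:2303.00683.

[7] H. Kesten, V. Sidoravicius and M. E. Vares, arXiv:1207.3168; L. Leproult and M. E. Vares, arXiv:2610.18312.

[8] M. V. Menshikov, Soviet Math. Dokl. **33**, 856 (1986).

[9] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987); H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).

[10] R. Durrett and D. Griffeath, Z. Wahrsch. Verw. Gebiete **59**, 535 (1982); C. Bezuidenhout and G. Grimmett, Ann. Probab. **18**, 1462 (1990).

[11] I. Hartarsky and R. Szabó, *Generalised oriented site percolation*, arXiv:2103.15621, Sec. 4.2. The two bounds are the theorems "Exponential death bounds" and "At least linear growth". Their drift vector vanishes for our symmetric neighbourhood.

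[12] R. Durrett, Ann. Probab. **12**, 999 (1984).

[13] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[14] J. Wang, Z. Zhou, Q. Liu, T. M. Garoni and Y. Deng, Phys. Rev. E **88**, 042102 (2013).
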